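\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\oH}{\overline H}
\newcommand{\oL}{\overline L}
\newcommand{\uR}{\underline R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\Large\bf Stochastic homogenization and large deviations for kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that linear kinetic equations with bounded velocities in stationary ergodic media homogenize, under the hyperbolic scaling and after an exponential change of unknown, to a deterministic Hamilton--Jacobi equation. There is no diffusion, and neither mixing nor local controllability is assumed. The velocity fields satisfy a H\"ormander condition, and some positive combination of them is divergence free with mean zero. We deduce a quenched large deviation principle for velocity jump processes and a deterministic spreading shape for kinetic KPP equations. The main step is a Harnack inequality at large scales.
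\end{abstract}

\noindent{\bf AMS Class. No:} 35B27, 35F21, 60F10, 60K37, 82C70

\section{Introduction}

This paper concerns the limit, as $\e\to0$, of the linear kinetic equation
\begin{equation}\label{eq}
u_{\e,t}=b(\tfrac x\e,v,\omega)\cdot D_xu_\e+\frac1\e\int_Vk(\tfrac x\e,v,v',\omega)\,u_\e(x,v',t)\,d\nu(v')+\frac1\e\,c(\tfrac x\e,v,\omega)\,u_\e
\end{equation}
in $\R^d\times V\times(0,\infty)$. Here $V$ is a compact metric space, possibly finite, $\nu$ is a probability measure with support $V$, and $\omega$ is a random environment. The conservative form $u_t+\dv_x(bu)=\cdots$ is obtained by replacing $b$ by $-b$ and $c$ by $c-\dv_xb$.

Such equations describe particles which follow the field $b_v=b(\cdot,v,\omega)$ and change their state $v$ at random times. Neutrons in a heterogeneous material, run-and-tumble bacteria in a flow and randomly switched dynamical systems are examples. When the coefficients do not oscillate, the Hamilton--Jacobi limit was obtained in \cite{BC,Cai} and applied to fronts in \cite{Bo,BCa}; see \cite{Ki} for slowly varying coefficients. For switching processes with diffusion in periodic media we refer to \cite{PS,MS,PeS}. As far as we know, the problem in stationary ergodic media has remained open, even for the linear Boltzmann equation, in which $b=v$.

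We now list the assumptions. The probability space $(\Omega,\mathcal F,\mathbb P)$ carries a measurable, measure preserving and ergodic action $(\tau_x)_{x\in\R^d}$. A measurable $f$ is stationary if $f(x+y,\cdot,\omega)=f(x,\cdot,\tau_y\omega)$. For some $\Lambda\geq1$,
\begin{equation}\label{A1}
b,k,c\text{ are stationary},\qquad |b|\leq\Lambda,\quad |c|\leq\Lambda,\quad \Lambda^{-1}\leq k\leq\Lambda,
\end{equation}
\begin{equation}\label{A2}
\text{each } D_x^mb,\ m\geq0,\text{ is bounded and uniformly continuous in }(x,v),\text{ uniformly in }\omega.
\end{equation}
Let $\mathcal Y_0=\{b_v-b_{v'}:v,v'\in V\}$ and $\mathcal Y_{j+1}=\mathcal Y_j\cup\{[b_v,Y]:v\in V,\ Y\in\mathcal Y_j\}$, where $[\cdot,\cdot]$ is the Lie bracket. The H\"ormander condition is that, for some $N\geq0$,
\begin{equation}\label{A3}
\sup_{Y\in\mathcal Y_N}|Y(x)\cdot e|\geq\Lambda^{-1}\quad\text{for all }x,\ \omega\text{ and }|e|=1.
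\end{equation}
Finally, there is a stationary $\rho(x,v,\omega)$, of class $C^1$ in $x$, with $\Lambda^{-1}\leq\rho\leq\Lambda$ and $|D_x\rho|\leq\Lambda$, such that
\begin{equation}\label{A4}
U=\int_V\rho\,b\,d\nu\quad\text{satisfies}\quad\dv U=0\quad\text{and}\quad\E[U]=0.
\end{equation}

Conditions \eqref{A3} and \eqref{A4} hold, after enlarging $\Lambda$, in each of the following cases.
\begin{itemize}
\item[(a)] $V\subset\R^d$ and $b=v+U_0(x,\omega)$, where $\dv U_0=0$ and $-\E[U_0]$ is interior to the convex hull of $V$. The flow $U_0$ may be much faster than the particles. Take $\rho=e^{\xi\cdot v}$, where $\xi$ minimizes $\int e^{\xi\cdot(v+\E[U_0])}d\nu$.
\item[(b)] The fields $b_v$ are divergence free, have mean zero and satisfy \eqref{A3}. Take $\rho=1$. There may be only two states, whatever the dimension.
\item[(c)] The convex hull of $b(x,V,\omega)$ contains a fixed ball centered at $0$. Take $\rho=e^{\xi\cdot b}$, where $\xi(x,\omega)$ minimizes $\int e^{\xi\cdot b}d\nu$, so that $U=0$.
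\end{itemize}

Let $(X_t,v_t)$ be the Markov process in which $\dot X_t=b(X_t,v_t,\omega)$ and $v_t$ jumps to $v'$ at rate $k(X_t,v_t,v',\omega)\,d\nu(v')$. Its backward equation is \eqref{eq} with $\e=1$ and $c=-\int k\,d\nu(v')$. We write $z=(x,v)$ and $\lambda=dx\otimes\nu$, and denote by $P_z^\omega$ the law of the process started at $z$. We begin with the large deviations of its position.

\begin{theorem}\label{thm:ldp}
Assume \eqref{A1}--\eqref{A4}. There is a deterministic, convex and lower semicontinuous $\oL:\R^d\to[0,\infty]$, finite near $0$, such that, for almost every $\omega$, $\lambda$-almost every $z$ and every Borel set $E\subset\R^d$,
\[
-\inf_{\mathrm{int}\,E}\oL\leq\liminf_{t\to\infty}\frac1t\log P^\omega_z\Big(\frac{X_t}t\in E\Big)\leq\limsup_{t\to\infty}\frac1t\log P^\omega_z\Big(\frac{X_t}t\in E\Big)\leq-\inf_{\overline E}\oL .
\]
\end{theorem}

This is a consequence of a homogenization result for general $c$. Given $g\in C(\R^d)$, let $u_\e$ solve \eqref{eq} with $u_\e(x,v,0)=e^{g(x)/\e}$, and set
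\[
R_\e=\e\log u_\e,\qquad \widehat R_\e(x,t)=\e\log\Big(\frac1{|B_\e|}\int_{B_\e(x)\times V}u_\e(\cdot,t)\,d\lambda\Big).
\]
The average is taken over a microscopic ball. It cannot be omitted in general, but it can for the usual transport models, in which
\begin{equation}\label{A5}
\left\{\begin{array}{l}
b=b(v)\text{ is Lipschitz, and }k,c\text{ are uniformly continuous, uniformly in }\omega,\\
\text{every ball of radius }s\leq1\text{ in }V\text{ has $\nu$-measure at least }s^\Lambda/\Lambda.
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm:hom}
Assume \eqref{A1}--\eqref{A4}. There is a deterministic convex $\oH:\R^d\to\R$, with $|p|/C-C\leq\oH(p)\leq C(1+|p|)$, such that the following holds almost surely, simultaneously for all $g\in C(\R^d)$. Let $\oL$ be the Legendre transform of $\oH$ and let
\begin{equation}\label{HL}
R(x,t)=\max_{y\in\R^d}\Big\{g(y)-t\oL\Big(\frac{y-x}t\Big)\Big\}
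\end{equation}
be the viscosity solution of $R_t=\oH(DR)$ with $R(\cdot,0)=g$.

(i) As $\e\to0$, $\widehat R_\e\to R$ and $\min(R_\e-R,0)\to0$, locally uniformly in $\R^d\times V\times[0,\infty)$. Moreover $R_\e(\cdot,t)\to R(\cdot,t)$ in $L^p_{\rm loc}(\lambda)$ for all $t\geq0$ and $p<\infty$.

(ii) If \eqref{A5} also holds, then $R_\e\to R$ locally uniformly.

(iii) If $c=-\int k\,d\nu(v')$, then $\oL$ is the rate function of Theorem~\ref{thm:ldp}.
\end{theorem}

The stochastic homogenization of convex Hamilton--Jacobi equations goes back to \cite{So,RT} and, with viscosity, to \cite{LS,KRV}. See also \cite{AT}, as well as \cite{AS} for the multigroup diffusion model of neutrons, \cite{JZ} for nonlocal Bellman equations and \cite{DDMM} for Carnot groups. That theory rests on coercivity in the gradient, just as the quenched large deviations for random walks in \cite{Va,RSY} rest on ellipticity. The equation for $R_\e$ is affine in $D_xR_\e$, and its solutions have no uniform modulus of continuity. In cases (a) and (b), the time needed to reach a neighboring point may be unbounded.

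The closest earlier result is the homogenization of the $G$-equation by Cardaliaguet and Souganidis \cite{CS}, who overcame unbounded travel times by means of a reachability estimate. They have a full ball of controls at each point, and only need to know which points can be reached. Here there may be no local controllability, and we need a lower bound on the mass that arrives. This bound is Theorem~\ref{thm:harnack}. Its proof takes from \cite{CNS,CS,BIN} the idea of combining incompressibility with isoperimetry, and applies it to a flow on $\Z^d$ built by Nummelin's splitting \cite{Nu}. A Harnack inequality is used to pass from integrals of a density to pointwise bounds on its logarithm in \cite{MS}, for a periodic parabolic system.

In what follows $C$ stands for positive constants which, unless we say otherwise, depend only on the data in the assumptions and not on $\omega$. For $E\subset\R^d$ we set $[E]=E\times V$ and denote by $\lambda_E$ the restriction of $\lambda$ to $[E]$. Open balls are written $B_r(x)$, and $B_r=B_r(0)$.

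Section~\ref{sec:pre} contains preliminaries. The Harnack inequality is proved in Section~\ref{sec:har}, and $\oH$ is constructed in Section~\ref{sec:eff}. Sections~\ref{sec:hom} and~\ref{sec:ldp} contain the proofs of Theorems~\ref{thm:hom} and~\ref{thm:ldp}. In Section~\ref{sec:kpp} we add a KPP reaction. Section~\ref{sec:comp} compares our results with the parabolic case through two examples. A local minorization is proved in the Appendix.

\section{Some preliminaries and an auxiliary process}\label{sec:pre}

A path on $[0,t]$ from $z=(x,v_0)$ is given by jump times $0<t_1<\dots<t_m<t$ and states $v_1,\dots,v_m$. Its position $X_s$ starts at $x$ and follows $b_{v_j}$ after the $j$-th jump. For $\e=1$, the solution of \eqref{eq} with initial datum $f$ is given by Duhamel's series
\begin{equation}\label{duh}
S_tf(z)=\sum_{m\geq0}\int f(X_t,v_m)\,e^{\int_0^tc\,ds}\prod_{j=1}^mk(X_{t_j},v_{j-1},v_j)\,dt_j\,d\nu(v_j),
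\end{equation}
where $c$ is evaluated along the path. Solutions are always understood in this sense. The positive kernels $S_t(z,dz')$ form a semigroup, and
\begin{equation}\label{speed}
e^{-\Lambda t}\leq S_t1\leq e^{2\Lambda t},\qquad S_t(z,\cdot)\text{ is supported in }[\overline B_{\Lambda t}(x)].
\end{equation}

Assumption \eqref{A4} lets us change the jump rates so as to obtain an explicit invariant measure.

\begin{lemma}\label{lem:aux}
There are coefficients $k_0,c_0$, satisfying \eqref{A1} with a larger constant, whose semigroup $P_t$ is Markov and preserves $\mu=\rho\lambda$. For all $z$, $t$ and Borel sets $E$,
\begin{equation}\label{CS}
P_t(z,E)^2\leq e^{Ct}S_t(z,E).
\end{equation}
If $\lambda(E)=0$, then $S_t(z,E)=0$ for $\lambda$-almost every $z$.
\end{lemma}

\begin{proof}
The function $h=\dv_x(\rho b)$ is bounded, and $\int h\,d\nu=0$. With $\Gamma=1+\sup|h|$, let
\[
k_0(x,v,v')=\frac{\Gamma+h(x,v')}{\rho(x,v)},\qquad c_0=-\int k_0\,d\nu(v')=-\frac\Gamma\rho .
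\]
Then
\[
-\dv_x(\rho b)+\int\rho(x,v')k_0(x,v',v)\,d\nu(v')+c_0\rho=-h+(\Gamma+h)-\Gamma=0.
\]
So $\rho$ is a steady solution of the adjoint equation, whose bounded solutions are determined by their initial data. Hence $\mu P_t=\mu$.

Inequality \eqref{CS} is the Cauchy--Schwarz inequality in \eqref{duh}, since the kernel with coefficients $k_0^2/k$ and $2c_0-c$ has mass at most $e^{Ct}$. Finally, $S_t(z,\cdot)$ and $P_t(z,\cdot)$ have the same null sets, so the last claim follows from $\mu P_t=\mu$.
\end{proof}

The H\"ormander condition enters only through the next lemma, a uniform version of the minorizations in \cite{BH,BLMZ}. Its proof is in the Appendix. Note that we cannot choose the points $x^\pm$.

\begin{lemma}\label{lem:doe}
There are $r,\delta\in(0,1)$ such that, for all $\omega$ and $x$, there are $x^+,x^-\in\overline B_\Lambda(x)$ with
\[
S_1(z,\cdot)\geq\delta\lambda_{B_r(x^+)}\ \text{ for }z\in[B_r(x)],\qquad
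S_1(z,\cdot)\geq\delta\lambda_{B_r(x)}\ \text{ for }z\in[B_r(x^-)],
\]
and the same inequalities hold for $P_1$.
\end{lemma}

\section{A Harnack inequality at large scales}\label{sec:har}

Let $\Omega_0$ be the set of $\omega$ such that $U(\ell\,\cdot,\omega)\to0$ weakly-$*$ in $L^\infty(\R^d)$ as $\ell\to\infty$. It is translation invariant, and has probability one by \eqref{A4} and the ergodic theorem.

\begin{theorem}\label{thm:harnack}
There is a deterministic $C_0$ with the following property. For $\omega\in\Omega_0$ and $M\geq1$ there is $\ell_0(\omega,M)$ such that, if $\ell\geq\ell_0$, $x,y\in B_{M\ell}$ and $|x-y|\leq\ell$, then for some integer $1\leq n\leq C_0\ell$,
\begin{equation}\label{harnack}
S_n(z,\cdot)\geq e^{-C_0\ell}\lambda_{B_r(y)}\quad\text{for all }z\in[B_r(x)].
\end{equation}
\end{theorem}

The proof has three parts. We first extract from $P_t$ a flow on $\Z^d$ without sources. We then show that a set expands along this flow, both forward and backward, when its net flux is small compared with its perimeter. Last, we check this condition and show that the forward set of one site meets the backward set of another.

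\subsection*{The flow}

Fix $\omega$. Let $a=r/(3\sqrt d)$ and, for $i\in\Z^d$, set $x_i=ai$, $Q_i=x_i+[0,a)^d$ and $\mu_i=\mu([Q_i])$. Then $1/C\leq\mu_i\leq C$. Also $Q_i\subset B_r(x_j)$ if $|i-j|\leq1$, and $Q_i\subset B_r(y)$ if $y\in Q_i$.

Let $\sigma_i$ be the average of the $2d+1$ probability measures $|B_r|^{-1}\lambda_{B_r(x_j^+)}$ with $|j-i|\leq1$, and let $\theta=\min(\delta|B_r|,1/2)$. By Lemma~\ref{lem:doe},
\[
T(z,\cdot)=P_1(z,\cdot)-\theta\sigma_i\qquad(z\in[Q_i])
\]
is a nonnegative kernel of mass $1-\theta$. We define probability measures $O_i$, $\overline O_i$ and the flow $F$ by
\[
O_i=\theta\sum_{n\geq0}\sigma_iT^n,\qquad\overline O_i=\int_0^1O_iP_s\,ds,\qquad F(i,j)=\mu_i\,O_i([Q_j]).
\]
The measure $\sigma_iT^n$ has mass $(1-\theta)^n$ and lives within distance $C(1+n)$ of $x_i$. Therefore
\begin{equation}\label{tails}
\int e^{|x-x_i|/C}\,d\overline O_i\leq C\qquad\text{and}\qquad F(i,j)\leq Ce^{-|i-j|/C}.
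\end{equation}

\begin{lemma}\label{lem:flow}
(i) $\sum_i\mu_iO_i=\sum_i\mu_i\overline O_i=\mu$, and $\sum_jF(i,j)=\sum_jF(j,i)=\mu_i$.

(ii) If $|i-i'|=1$, there is $j$ with $|j-i|\leq C$ and $\min(F(i,j),F(i',j))\geq1/C$.

(iii) For $\eta>0$ there is $C_\eta$ such that, if $F(i,j)\geq\eta$, then for some integer $1\leq n\leq C_\eta$ we have $S_n(z,[Q_j])\geq1/C_\eta$ for all $z\in[Q_i]$.

(iv) If $\vp\in C^1(\R^d)$ and $D\vp$ are bounded, and $\vp_i=\int\vp\,d\sigma_i$, then
\[
\sum_jF(i,j)(\vp_j-\vp_i)=\frac{\mu_i}\theta\int b\cdot D\vp\,d\overline O_i .
\]
\end{lemma}

\begin{proof}
(i) We iterate the identity $\mu=\mu P_1=\theta\sum_i\mu_i\sigma_i+\mu T$. The remainder satisfies $\mu T^n([Q_j])\leq C(1+n)^d(1-\theta)^n\to0$, so $\mu=\sum_i\mu_iO_i$. The other statements follow.

(ii) Take $j$ with $x_i^+\in Q_j$. Both $O_i$ and $O_{i'}$ are bounded below by $C^{-1}\lambda_{B_r(x_i^+)}$.

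(iii) The series defining $O_i$ has geometric tails, so one of its first $C_\eta$ terms gives $[Q_j]$ mass at least $1/C_\eta$. For $z\in[Q_i]$ we have $P_{n+1}(z,\cdot)\geq\theta\sigma_iT^n$. We conclude by \eqref{CS}.

(iv) We have $O_i=\theta\sigma_i+O_iT$ and $O_iP_1=\theta\sum_jO_i([Q_j])\sigma_j+O_iT$. Subtract these, integrate $\vp$, and use $P_1\vp-\vp=\int_0^1P_s(b\cdot D\vp)\,ds$.
\end{proof}

\subsection*{The expansion of sets}

We use two kinds of weights: $\vp\equiv1$, for which we set $\ell=\infty$, and
\begin{equation}\label{weight}
\vp(x)=\Phi\Big(\frac{x-y}\ell\Big),\qquad\Phi(\xi)=\exp\Big(-\sum_{\alpha=1}^d\sqrt{1+\xi_\alpha^2}\Big).
\end{equation}
We always take $\ell$ larger than a deterministic constant, so that factors $e^{C|x-x_i|/\ell}$ are absorbed by \eqref{tails}. The numbers $\vp_i=\int\vp\,d\sigma_i$ are comparable to $\vp(x_i)$, and $\vp_j\leq Ce^{C|i-j|/\ell}\vp_i$. For $G\subset\Z^d$, assumed finite when $\vp\equiv1$, let
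\[
|G|_\vp=\sum_{i\in G}\vp_i,\qquad\Per_\vp G=\sum_{|i-i'|=1}\vp_i\,|1_G(i)-1_G(i')| .
\]
Telescoping along a shortest lattice path from $0$ to $h\in\Z^d$ gives
\begin{equation}\label{shift}
\sum_i\vp_i\,|1_G(i+h)-1_G(i)|\leq C|h|e^{C|h|/\ell}\Per_\vp G .
\end{equation}
The outflow and the inflow of $G$ are
\[
J^+=\sum_{i\in G,\,j\notin G}F(i,j)\vp_j,\qquad J^-=\sum_{i\notin G,\,j\in G}F(i,j)\vp_j .
\]
By Lemma~\ref{lem:flow}(i) and (iv),
\begin{equation}\label{net}
J^+-J^-=\sum_{i\in G}\sum_jF(i,j)(\vp_j-\vp_i)=\frac1\theta\sum_{i\in G}\mu_i\int b\cdot D\vp\,d\overline O_i .
\end{equation}
Given $\eta>0$, we write $i\to j$ if $F(i,j)\geq\eta$, and set
\[
G^+=G\cup\{j:i\to j\text{ for some }i\in G\},\qquad G^-=G\cup\{i:i\to j\text{ for some }j\in G\}.
\]

\begin{lemma}\label{lem:exp}
There are deterministic $\gamma,\eta>0$ such that, if $|J^+-J^-|\leq4\gamma\Per_\vp G$, then $|G^\pm\setminus G|_\vp\geq C^{-1}\Per_\vp G$.
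\end{lemma}

\begin{proof}
Let $i\in G$ and $i'\notin G$ be neighbors, and let $j$ be given by Lemma~\ref{lem:flow}(ii). If $j\notin G$, the pair $(i,j)$ contributes at least $\vp_i/C$ to $J^+$. Otherwise $(i',j)$ contributes as much to $J^-$. Each pair arises in this way at most $2d$ times. Hence $J^++J^-\geq8\gamma\Per_\vp G$ for some $\gamma>0$, and the hypothesis gives $J^\pm\geq2\gamma\Per_\vp G$.

By \eqref{tails} and \eqref{shift}, the pairs with $F(i,j)<\eta$ contribute to $J^++J^-$ at most
\[
C\Per_\vp G\ \sum_{h\in\Z^d}\min(\eta,e^{-|h|/C})\,|h|\,e^{C|h|/\ell}.
\]
By dominated convergence we can fix $\eta$, independently of $\ell$, so that this is at most $\gamma\Per_\vp G$. The remaining pairs in $J^+$ have $j\in G^+\setminus G$, and contribute at most $C|G^+\setminus G|_\vp$ because $\sum_iF(i,j)=\mu_j$. The remaining pairs in $J^-$ have $i\in G^-\setminus G$, and contribute at most $C|G^-\setminus G|_\vp$ because $\sum_jF(i,j)\vp_j\leq C\vp_i$.
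\end{proof}

For $\vp\equiv1$ the net flux \eqref{net} vanishes. For the other weights we use $\E[U]=0$.

\begin{lemma}\label{lem:net}
Let $\omega\in\Omega_0$ and $M\geq1$, and let $\vp$ be given by \eqref{weight} with $|y|\leq M\ell$. Uniformly in $y$ and $G\subset\Z^d$, as $\ell\to\infty$,
\begin{equation}\label{smallnet}
|J^+-J^-|\leq2\gamma\Per_\vp G+o(\ell^{d-1}).
\end{equation}
Moreover
\begin{equation}\label{cheeger}
\min\big(|G|_\vp,|\Z^d\setminus G|_\vp\big)\leq C\ell\Per_\vp G .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$ and $\ell\geq1/\kappa$. Let $\zeta(x)$ be the proportion of $B_{\kappa\ell}(x)$ covered by $\bigcup_{i\in G}Q_i$. Then $0\leq\zeta\leq1$ and $|D\zeta|\leq C/(\kappa\ell)$. The number $\zeta(x_i)$ is an average of the $1_G(i+h)$ with $|h|\leq C\kappa\ell$, with weights independent of $i$. So \eqref{shift} yields
\[
\sum_i\vp_i\,|\zeta(x_i)-1_G(i)|\leq C\kappa\ell\Per_\vp G .
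\]
Since $|D\vp|\leq C\vp/\ell$, \eqref{tails} gives $\int(1+|x-x_i|)\,|D\vp|\,d\overline O_i\leq C\vp_i/\ell$. In \eqref{net} we replace $1_G(i)$ first by $\zeta(x_i)$ and then, under the integral, by $\zeta(x)$. Using $\sum_i\vp_i\leq C\ell^d$ and $\sum_i\mu_i\overline O_i=\rho\lambda$, we find
\[
|J^+-J^-|\leq C\kappa\Per_\vp G+\frac C\kappa\,\ell^{d-2}+\frac1\theta\Big|\int_{\R^d}\zeta\,U\cdot D\vp\,dx\Big| .
\]
Fix $\kappa$ with $C\kappa\leq2\gamma$. The last integral is
\[
\ell^{d-1}\int_{\R^d}U(\ell\xi,\omega)\cdot\big(\zeta(\ell\xi)\,D\Phi(\xi-y/\ell)\big)\,d\xi .
\]
The functions in parentheses are equi-Lipschitz and have a common integrable bound, so they lie in a compact subset of $L^1(\R^d)$. Weak-$*$ convergence of a bounded family is uniform on such sets, and \eqref{smallnet} follows.

For \eqref{cheeger}, note that, after a translation, $\vp_i$ is comparable to $\prod_\alpha e^{-a|i_\alpha|/\ell}$. Summing a geometric series gives, for $f:\Z\to\R$,
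\[
\sum_ne^{-a|n|/\ell}|f(n)-f(0)|\leq C\ell\sum_ne^{-a|n|/\ell}|f(n+1)-f(n)| .
\]
Let $I,I'$ be independent points of $\Z^d$ with law proportional to the product weight. Passing from $I$ to $I'$ one coordinate at a time, we see that the probability that $1_G(I)\neq1_G(I')$ is at most $C\ell\Per_\vp G/|\Z^d|_\vp$. This implies \eqref{cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Take $i,j$ with $x^+\in Q_i$ and $y^-\in Q_j$. Set $G_0=\{i\}$ and $G_{n+1}=G_n^+$. By \eqref{tails}, arrows have bounded length, so $G_n$ lies within distance $Cn$ of $i$.

Lemma~\ref{lem:exp} with $\vp\equiv1$ and the isoperimetric inequality in $\Z^d$ give
\[
\#G_{n+1}\geq\#G_n+C^{-1}(\#G_n)^{1-1/d},
\]
whence $\#G_n\geq n^d/C$. For the weight \eqref{weight} it follows that $|G_n|_\vp\geq\ell^d/C$ when $n=\lceil\ell\rceil$, and hence for all $n\geq\ell$.

Suppose that $n\geq\ell$ and $|G_n|_\vp\leq\frac12|\Z^d|_\vp$. Then $\Per_\vp G_n\geq\ell^{d-1}/C$ by \eqref{cheeger}. If $\ell\geq\ell_0(\omega,M)$, \eqref{smallnet} shows that Lemma~\ref{lem:exp} applies, and
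\[
|G_{n+1}|_\vp\geq|G_n|_\vp+\ell^{d-1}/C .
\]
Since $|\Z^d|_\vp\leq C\ell^d$, the set $G_n$ has more than half of the total weight for some $n\leq C\ell$. The same argument applies to the sets obtained from $\{j\}$ by iterating $G\mapsto G^-$. The two sets therefore intersect, and a chain of at most $C\ell$ arrows leads from $i$ to $j$.

By Lemma~\ref{lem:flow}(iii) and the semigroup property, there is $n\leq C\ell$ such that $S_n(z,[Q_j])\geq e^{-C\ell}$ for all $z\in[Q_i]$. As $Q_i\subset B_r(x^+)$ and $Q_j\subset B_r(y^-)$, adding one step of Lemma~\ref{lem:doe} at each end gives \eqref{harnack}.
\end{proof}

\section{The effective Hamiltonian}\label{sec:eff}

For integers $n\geq1$ we define the cost
\[
\mathcal A(n,x,y,\omega)=-\log\essinf_{z\in[B_r(x)]}S_n(z,[B_r(y)])\in[-2\Lambda n,\infty].
\]
It is measurable and stationary. By the last claim of Lemma~\ref{lem:aux},
\[
\mathcal A(n+n',x,y')\leq\mathcal A(n,x,y)+\mathcal A(n',y,y').
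\]
Theorem~\ref{thm:harnack} does not bound $\mathcal A$ at a prescribed time. We therefore replace the constraint on the time by a penalty. For integers $K>2\Lambda$ and $t\in\R$, let
\[
A_K(t,x,y)=\inf_{n\geq1}\big\{\mathcal A(n,x,y)+K|n-t|\big\},\qquad A_K^\e(t,x,y)=\e A_K\Big(\frac t\e,\frac x\e,\frac y\e\Big).
\]
The function $A_K$ is again stationary and subadditive, and it is $K$-Lipschitz in $t$. We record that
\begin{equation}\label{penalty}
\mathcal A(n,x,y)+K|n-t|\geq-2\Lambda t+(K-2\Lambda)|n-t| .
\end{equation}

Let $\omega\in\Omega_0$. By Theorem~\ref{thm:harnack}, $A_K$ is finite everywhere. For fixed $s>0$, the same theorem with $\ell=s/\e$ gives $A^\e_K(0,x,x')\leq CKs+o(1)$, uniformly for bounded $x,x'$ with $|x-x'|\leq s$. Hence $A_K^\e$ is locally bounded as $\e\to0$ and, by subadditivity,
\begin{equation}\label{equi}
|A^\e_K(t,x,y)-A^\e_K(t',x',y')|\leq CKs+o(1),
\end{equation}
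uniformly for bounded arguments at distance at most $s$ from each other.

\begin{lemma}\label{lem:shape}
There is a deterministic, convex, positively homogeneous $L_K:\R\times\R^d\to\R$ such that, almost surely, $A^\e_K(t,x,y)\to L_K(t,y-x)$ locally uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
Since $A_K$ need not be integrable, we apply the subadditive ergodic theorem \cite{Kin} to an induced map, as is done in percolation \cite{GM}. Fix a rational $(t,q)$. The sets
\[
\Omega_D=\{\omega\in\Omega_0:A_K(nt,0,nq,\omega)\leq Dn\text{ for all }n\geq1\}
\]
increase to $\Omega_0$ as $D\to\infty$. For $\omega\in\Omega_D$, let $n_1<n_2<\cdots$ be the times $n\geq1$ at which $\tau_{nq}\omega\in\Omega_D$. The first return map preserves the restriction of $\mathbb P$ to $\Omega_D$, and $n_1$ is integrable there by Kac's lemma.

The sequence $Y_j=A_K(n_jt,0,n_jq)$ is subadditive over this map, and $-2\Lambda|t|n_j\leq Y_j\leq Dn_j$. So $Y_j/j$ and $n_j/j\geq1$ have finite limits almost everywhere on $\Omega_D$. Thus $Y_j/n_j$ converges and $n_{j+1}/n_j\to1$. If $n_j\leq1/\e\leq n_{j+1}$, then \eqref{equi} gives $A_K^\e(t,0,q)=\e Y_j+o(1)$. Hence $A_K^\e(t,0,q)$ converges almost surely. Since
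\[
A^\e_K(t,0,q,\tau_x\omega)=A^\e_K(t,\e x,q+\e x,\omega),
\]
\eqref{equi} also shows that the limit is translation invariant. It is therefore a constant $L_K(t,q)$, and $L_K$ extends to a Lipschitz function on $\R\times\R^d$.

Next we move the starting point. Fix a rational $s>0$. For $n_0$ large, the event
\[
\Omega'=\{|A_K^{1/n}(t,0,q)-L_K(t,q)|\leq s\text{ for all }n\geq n_0\}
\]
has positive probability. By the ergodic theorem, almost surely, for every $M$ and all large $n$, each point of $B_M$ is within distance $s$ of some $x'$ with $\tau_{nx'}\omega\in\Omega'$. For such $x'$ we have $|A_K^{1/n}(t,x',x'+q)-L_K(t,q)|\leq s$. With \eqref{equi}, this gives locally uniform convergence along $\e=1/n$. General $\e$ follow by rescaling the arguments by $1/(\e\lfloor1/\e\rfloor)$.

The limit is positively homogeneous by construction, and it is subadditive. Hence it is convex.
\end{proof}

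We now remove the penalty and set
\[
L=\sup_KL_K,\qquad\oL(q)=L(1,q),\qquad\oH(p)=\sup_q\{p\cdot q-\oL(q)\}.
\]
The function $L$ is convex, lower semicontinuous and positively homogeneous. If $\mathcal A(n,x,y)<\infty$, then $|x-y|\leq\Lambda n+2r$. Together with \eqref{penalty}, this gives
\[
L(t,q)\geq-2\Lambda t,\qquad L(t,q)=\infty\quad\text{if }|q|>\Lambda t .
\]
In particular $\oH(p)\leq\Lambda|p|+2\Lambda$.

For a unit vector $e$, Theorem~\ref{thm:harnack} provides $n_\ell\leq C_0\ell$ with $\mathcal A(n_\ell,0,\ell e)\leq C_0\ell+C$. If $t$ is a limit point of $n_\ell/\ell$, Lemma~\ref{lem:shape} gives $L_K(t,e)\leq C_0$ for all $K$. Hence $1/\Lambda\leq t\leq C_0$ and $\oL(e/t)\leq C_0\Lambda$. It follows that
\[
\oH(p)\geq|p|/C_0-C_0\Lambda .
\]
By convex duality $\oL$ is the Legendre transform of $\oH$, and so it is bounded near $0$.

\section{Convergence to the effective equation -- The proof of Theorem~\ref{thm:hom}}\label{sec:hom}

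From now on $\omega\in\Omega_0$ is such that Lemma~\ref{lem:shape} holds for every $K$. We first translate that lemma into bounds on the kernel.

\begin{lemma}\label{lem:kernel}
Let $x_\e\to x$, $y_\e\to y$ and $t_\e\to t>0$, and let $n_\e=\lfloor t_\e/\e\rfloor$. For every $s>0$,
\begin{equation}\label{lower}
\liminf_{\e\to0}\ \e\log\inf_{z\in[B_r(x_\e/\e)]}S_{t_\e/\e}\big(z,[B_{s/\e}(y/\e)]\big)\geq-L(t,y-x),
\end{equation}
and
\begin{equation}\label{upper}
\limsup_{\e\to0}\ \e\log\int_{[B_r(x_\e/\e)]}S_{n_\e}\big(z,[B_r(y_\e/\e)]\big)\,d\lambda(z)\leq-L(t,y-x).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{lower} we may assume that $L_0=L(t,y-x)$ is finite. Let $\beta\in(0,1)$ be small, $t'=(1-\beta)t$ and $y'=x+(1-\beta)(y-x)$. For each $K$, Lemma~\ref{lem:shape} gives integers $m=m(\e)$ with
\[
\e\mathcal A(m,x/\e,y'/\e)+K|\e m-t'|\leq(1-\beta)L_0+o(1).
\]
By \eqref{penalty}, we can fix $K$ so large that $|\e m-t'|\leq\beta t/3$ for small $\e$. Theorem~\ref{thm:harnack}, with $\ell=\beta t/(3C_0\e)$, gives $m'\leq\beta t/(3\e)$ such that
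\[
S_{m'}(z,\cdot)\geq e^{-\beta t/(3\e)}\lambda_{B_r(x/\e)}\quad\text{for }z\in[B_r(x_\e/\e)].
\]
For these $z$,
\[
\e\log S_{m'+m}\big(z,[B_r(y'/\e)]\big)\geq-(1-\beta)L_0-\beta t/3-o(1).
\]
The remaining time $t_\e/\e-m-m'$ lies in $[0,2\beta t/\e]$ for small $\e$. By \eqref{speed}, during this time the mass is multiplied by at least $e^{-2\Lambda\beta t/\e}$ and moves by at most $2\Lambda\beta t/\e$. It thus ends in $[B_{s/\e}(y/\e)]$ if $\beta$ is small. Letting $\beta\to0$ proves \eqref{lower}.

Let $I_\e$ be the integral in \eqref{upper}. We apply Theorem~\ref{thm:harnack} with $\ell=\beta/\e$ and both points equal to $x_\e/\e$. It gives $m'\leq C_0\beta/\e$ with
\[
\mathcal A(m'+n_\e,x_\e/\e,y_\e/\e)\leq C_0\beta/\e-\log I_\e .
\]
Hence $\e\log I_\e\leq C_0(1+K)\beta-A_K^\e(\e n_\e,x_\e,y_\e)$. We let $\e\to0$, then $\beta\to0$, and finally $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(i)]
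We have $u_\e(x,v,t)=\big(S_{t/\e}\,e^{g(\e\,\cdot)/\e}\big)(x/\e,v)$. Since $R$ is continuous, it suffices to consider sequences $(x_\e,t_\e)\to(x,t)$. If $t=0$, the claims follow from \eqref{speed}, so let $t>0$.

For all $y$ and $s>0$, \eqref{lower} gives
\[
\liminf_{\e\to0}\ \inf_vR_\e(x_\e,v,t_\e)\geq\inf_{B_s(y)}g-L(t,y-x).
\]
Letting $s\to0$ and maximizing over $y$, we obtain $\min(R_\e-R,0)\to0$ locally uniformly. This also gives the lower bound for $\widehat R_\e$.

For the upper bound, write $S_{t_\e/\e}=S_{n_\e}S_{t_\e/\e-n_\e}$. By \eqref{speed}, the second factor changes $e^{g(\e\cdot)/\e}$ by at most a factor $e^{o(1)/\e}$ in the relevant region. Cover $B_1(x_\e/\e)$ by $C$ balls of radius $r$, and cover the points that can be reached from it by $O(\e^{-d})$ such balls. Let $x'_\e/\e$ and $y_\e/\e$ be the centers of the pair of balls with the largest contribution. Then $x'_\e\to x$ and
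\[
\widehat R_\e(x_\e,t_\e)\leq g(y_\e)+\e\log\int_{[B_r(x'_\e/\e)]}S_{n_\e}\big(z,[B_r(y_\e/\e)]\big)\,d\lambda(z)+o(1).
\]
The points $y_\e$ are bounded. Along any subsequence with $y_\e\to y$, \eqref{upper} bounds the upper limit by $g(y)-L(t,y-x)\leq R(x,t)$. Thus $\widehat R_\e\to R$ locally uniformly.

By Chebyshev's inequality, the proportion of $[B_\e(x)]$ on which $R_\e(\cdot,t)>R(\cdot,t)+s$ is at most $e^{-s/(2\e)}$ for small $\e$, locally uniformly in $x$. Since $R_\e$ is locally bounded by \eqref{speed}, the convergence in $L^p_{\rm loc}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(ii)]
Let $(x_\e,t_\e)\to(x,t)$ with $t>0$, and let $v_\e\in V$. For $h\in(0,1)$, consider the points $(x',v')$ with $|x'-x_\e|<\e h$ and $\mathrm{dist}(v',v_\e)<\e h$. By \eqref{A5}, they occupy a proportion of $[B_\e(x_\e)]$ at least $h^d(\e h)^\Lambda/\Lambda$.

Compare two paths from $(x_\e/\e,v_\e)$ and $(x'/\e,v')$ which have the same jump times and the same states after the first jump. Since $b=b(v)$ is Lipschitz, they stay within distance $C(1+t)h$ of each other up to time $t_\e/\e$. If there are at most $D/\e$ jumps, the ratio of their weights in \eqref{duh} is at most $\exp(\varpi(h)(t_\e+D)/\e)$, where $\varpi(h)\to0$ as $h\to0$. Replacing $k$ by $ek$ in \eqref{duh} shows that the paths with more than $D/\e$ jumps have total weight at most $\exp((4\Lambda t_\e-D)/\e)$.

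Averaging over $(x',v')$ and using (i), we get
\[
\limsup_{\e\to0}R_\e(x_\e,v_\e,t_\e)\leq\max\Big\{R(x,t)+\varpi(h)(t+D),\ \max_{\overline B_{\Lambda t}(x)}g+4\Lambda t-D\Big\}.
\]
We let $h\to0$ and then $D\to\infty$. The lower bound is contained in (i).
\end{proof}

\section{The large deviations -- The proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

The following argument also proves Theorem~\ref{thm:hom}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Take $c=-\int k\,d\nu(v')$. For $z=(x,v)$ and $g\in C(\R^d)$,
\begin{equation}\label{laplace}
\frac1t\log E^\omega_z\big[e^{tg(X_t/t)}\big]=R_{1/t}(x/t,v,1).
\end{equation}
By Theorem~\ref{thm:hom}(i), the lower limit of \eqref{laplace} is at least $R(0,1)=\max(g-\oL)$ for every $z$. The same theorem gives, for every $M$,
\[
\int_{[B_M]}E^\omega_z\big[e^{ng(X_n/n)}\big]\,d\lambda(z)\leq e^{n(R(0,1)+o(1))}.
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, \eqref{laplace} tends to $\max(g-\oL)$ along the integers for $\lambda$-almost every $z$. Since $|\dot X_t|\leq\Lambda$, the limit holds as $t\to\infty$.

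For large $t$ we have $X_t/t\in\overline B_{\Lambda+1}$. Using a countable dense subset of $C(\overline B_{\Lambda+1})$, we may therefore choose the exceptional set of $z$ independently of $g$. Bryc's theorem \cite[Theorem 4.4.2]{DZ} states that an exponentially tight family, for which \eqref{laplace} has a limit $\Psi(g)$ for all bounded continuous $g$, satisfies the large deviation principle with rate $\sup_g\{g(q)-\Psi(g)\}$. Here $\Psi(g)=\max(g-\oL)$. As $\oL$ is lower semicontinuous, the rate is $\oL(q)$.
\end{proof}

Under \eqref{A5}, Theorem~\ref{thm:hom}(ii) shows that the conclusion holds for every $z$.

\section{The case with a KPP reaction}\label{sec:kpp}

Let $k_1$ be another stationary kernel with $\Lambda^{-1}\leq k_1\leq\Lambda$, and consider
\begin{equation}\label{kpp}
u_t=b\cdot D_xu+\int_Vk\,\big(u(x,v',t)-u\big)\,d\nu(v')+(1-u)\int_Vk_1\,u(x,v',t)\,d\nu(v').
\end{equation}
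For $b=-v$ and constant $k,k_1$, this is the reaction-transport model of \cite{BCN,BCa}, after division by the equilibrium density. Once a large multiple of $u$ is added, the terms of order zero are nondecreasing in $u$ among functions with values in $[0,1]$. Iteration along the characteristics thus gives existence, uniqueness and the comparison principle for such functions, with speed of propagation at most $\Lambda$.

We enlarge $\Lambda$ so that $k+k_1\leq\Lambda$. In this section $S_t$, $L$ and $\oL$ refer to the linearization at $0$, which has kernel $k+k_1$ and $c=-\int k\,d\nu(v')$. The set
\[
W=\{q\in\R^d:\oL(-q)\leq0\}
\]
is deterministic, compact and convex. Since $S_t1\geq e^{t/\Lambda}$, Theorem~\ref{thm:hom} with $g=0$ gives $\min\oL<0$. As $\oL$ is convex and bounded near $0$, the interior of $W$ is not empty.

\begin{theorem}\label{thm:kpp}
Assume \eqref{A1}--\eqref{A4}. The following holds almost surely. Let $u$ solve \eqref{kpp} with a compactly supported initial datum $0\leq u_0\leq1$ such that $\int u_0\,d\lambda>0$. Then, as $t\to\infty$,
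\[
\inf_{x\in tE,\ v\in V}u(x,v,t)\to1\qquad\text{and}\qquad\sup_{x\in tE'}\int_{[B_1(x)]}u(\cdot,t)\,d\lambda\to0
\]
for every compact $E\subset\mathrm{int}\,W$ and every closed $E'$ disjoint from $W$.
\end{theorem}

\begin{proof}
We start with the second claim. By the finite speed of propagation we may assume that $E'$ is compact, and consider points $x=tq_t$ with $q_t\to q\notin W$. We have $u\leq S_tu_0$, and $u_0\leq C_De^{-D|x|}$ for every $D>0$. Theorem~\ref{thm:hom}(i), with $\e=1/t$ and $g(y)=-D|y|$, gives
\[
\limsup_{t\to\infty}\frac1t\log\int_{[B_1(tq_t)]}u(\cdot,t)\,d\lambda\leq\max_y\{-D|y|-\oL(y-q)\}.
\]
This is negative for large $D$, because $\oL(-q)>0$ and $\oL$ is lower semicontinuous and bounded below.

For the first claim, let
\[
\uR(x,t)=\liminf_{\e\to0,\ (x',t')\to(x,t)}\ \inf_{v\in V}\ \e\log u(x'/\e,v,t'/\e)\leq0 .
\]
Constants may now depend on $\omega$ and $u_0$.

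\smallskip\noindent{\bf Step 1:} $\uR(0,s)\geq-Cs$ for all $s>0$.

The function $u$ is a supersolution of \eqref{kpp} without its last term. We apply Theorem~\ref{thm:harnack} to the Markov semigroup of that equation, with its own $r$ and $C_0$. Choose $y$ such that $I(t)=\int_{[B_r(y)]}u(\cdot,t)\,d\lambda$ is positive at $t=0$. With $x=y$ and one fixed $\ell$, we find $n$ such that $u(\cdot,t+n)\geq I(t)/C$ on $[B_r(y)]$ for all $t$. This bound persists on $[B_{r/2}(y)]$ for a time $r/(2\Lambda)$. Hence
\[
I(t+t')\geq I(t)/C\quad\text{for }n\leq t'\leq n+r/(2\Lambda).
\]
Every large $t$ is a sum of at most $t$ such numbers $t'$, so $I(t)\geq e^{-Ct}$ for large $t$. Another application of Theorem~\ref{thm:harnack}, with $\ell=s/(2C_0\e)$, gives the claim.

\smallskip\noindent{\bf Step 2:} $\uR(x+sq,t+s)\geq\min(\uR(x,t),-2\Lambda s)$ for $s,t>0$ and $q\in W$.

Let $-D$ be smaller than this minimum, and let $t_\e\to t$. For some $s'>0$ and all small $\e$, we have $u(\cdot,t_\e/\e)\geq f_\e$, where $f_\e=e^{-D/\e}1_{[B_{s'/\e}(x/\e)]}$. For $0\leq t'\leq s/\e$, \eqref{speed} gives
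\[
S_{t'}f_\e\leq\delta_\e:=e^{(2\Lambda s-D)/\e}\to0 .
\]
Therefore $e^{-\Lambda\delta_\e t'}S_{t'}f_\e$ is a subsolution of \eqref{kpp} on this interval. The comparison principle and \eqref{lower} yield $\uR(x+sq,t+s)\geq-D-L(s,-sq)\geq-D$.

\smallskip\noindent{\bf Step 3:} The conclusion.

Starting from $(0,s)$ and iterating Step 2 with time steps at most $s$, we get $\uR(tq,t+s)\geq-Cs$ for all $t\geq0$ and $q\in W$. If $x/t\in\mathrm{int}\,W$, then $x/(t-s)\in W$ for all small $s$, and hence $\uR(x,t)=0$.

Let $q\in\mathrm{int}\,W$. For small $s$, $\uR$ vanishes on $\overline B_{2\Lambda s}(q)\times\{1-s\}$. By compactness, $u(\cdot,(1-s)t)\geq e^{-o(t)}$ on $[B_{2\Lambda st}(tq)]$. Solutions of $\psi'=\psi(1-\psi)/\Lambda$ with values in $[0,1]$ are subsolutions of \eqref{kpp}, and if $\psi(0)=e^{-o(t)}$, then $\psi(st)\to1$. By comparison and the finite speed of propagation, $u(\cdot,t)\to1$ uniformly on $[B_{\Lambda st}(tq)]$. We conclude by covering $E$ with finitely many balls $B_{\Lambda s}(q)$.
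\end{proof}

\section{A comparison with results for parabolic systems}\label{sec:comp}

For the periodic parabolic system in \cite{MS}, the Harnack inequality bounds the supremum of each component by a later infimum. The upper and lower limits of the logarithms are then a subsolution and a supersolution of the same effective equation. In \eqref{harnack} an integral takes the place of the supremum, and Theorem~\ref{thm:hom}(i) is accordingly one-sided. This cannot be improved, even in periodic media, which we regard as stationary after a uniform random shift.

Indeed, take $d=1$, $V=\{1,2,3\}$ with the uniform measure, $k=1$, $g=0$ and
\[
(b_1,b_2,b_3)=(1,-1,2\sin x),\qquad c=\partial_xb .
\]
This is case (c) of the Introduction. The equation with $\e=1$ reads $u_t=\partial_x(bu)+\int u\,d\nu$. The integral of $u$ over a period grows exactly like $e^t$, so $R(x,t)=t$. On the other hand, the path without jumps gives $R_\e(x,3,t)\geq2t$ for $x\in2\pi\e\Z$. Thus $R_\e$ does not converge locally uniformly.

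A second difference is that, without diffusion, particles can be trapped, so \eqref{A4} cannot simply be dropped. Take $d=1$, two states with $b=2\sin x\pm1$, $k=1$ and $g=0$. Then \eqref{A1}--\eqref{A3} hold, but no path leaves any of the intervals $[\pi/2,3\pi/2]+2\pi n$. Let $c$ be $4\pi$-periodic and alternately equal to $0$ and $1$ on these intervals. At their rescaled centers, $\widehat R_\e(\cdot,t)$ is alternately equal to $t$ and $2t$, so it has no locally uniform limit.

\appendix
\section{The proof of Lemma~\ref{lem:doe}}

We use the following accessibility theorem, in the form given in \cite[Theorem 4]{BH}. Consider finitely many smooth complete vector fields $\beta_v$ on $\R^d$, with flows $\Phi^v_s$. Suppose that their differences and their iterated brackets span $\R^d$ at $0$. Then there are states $\bar v_1,\dots,\bar v_m$ such that the map
\begin{equation}\label{end}
s=(s_1,\dots,s_{m-1})\mapsto\Phi^{\bar v_m}_{s_m}\circ\dots\circ\Phi^{\bar v_1}_{s_1}(0),\qquad s_m=1-\sum_{j<m}s_j,
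\end{equation}
has a differential of rank $d$ at some $\bar s$ with $\bar s_1,\dots,\bar s_m>0$.

\smallskip\noindent{\bf Step 1:} A compactness reduction.

By stationarity we may take $x=0$. Let $\mathcal B$ be the closure of $\{b(\cdot,\cdot,\omega):\omega\in\Omega\}$ for the locally uniform convergence, on $\R^d\times V$, of all derivatives in $x$. By \eqref{A2}, $\mathcal B$ is compact, and its elements satisfy \eqref{A3}. It is enough to prove the lemma for all $b$ in a neighborhood of a given $\beta\in\mathcal B$, with $r$ and $\delta$ depending on $\beta$.

\smallskip\noindent{\bf Step 2:} The point $x^+$.

Finitely many fields $\beta_v$ suffice for the spanning condition at $0$. Let $\bar v_j$ and $\bar s$ be as above, and let $x^+$ be the value of \eqref{end} at $\bar s$.

Consider the paths of $b$ from $(x',v_0)$ with successive states $v_0,\dots,v_{m+1}$ and durations $s_0,\dots,s_{m+1}$, where $s_m$ is determined by $\sum_js_j=1$. Regard their endpoint as a function of $(s_1,\dots,s_{m-1})$. It converges to \eqref{end} in $C^1$ near $\bar s$ when
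\[
b\to\beta,\qquad x'\to0,\qquad s_0,s_{m+1}\to0,\qquad v_j\to\bar v_j\quad(1\leq j\leq m),
\]
uniformly in $v_0,v_{m+1}\in V$.

Complete \eqref{end} by $m-1-d$ of the coordinates $s_j$ to a local diffeomorphism at $\bar s$. By the inverse function theorem, all maps $C^1$-close to it cover a fixed neighborhood of the image of $\bar s$, with bounded Jacobian. Hence, for parameters close to the limits above, the endpoint map sends Lebesgue measure to a measure bounded below by a fixed multiple of Lebesgue measure on a fixed ball around $x^+$.

We integrate this bound in \eqref{duh} over small $s_0,s_{m+1}$, over $v_{m+1}\in V$, and over neighborhoods of $\bar v_1,\dots,\bar v_m$, which have positive $\nu$-measure. The weights of these paths are bounded below, both for $S_1$ and for $P_1$. This proves the first inequality of the lemma.

\smallskip\noindent{\bf Step 3:} The point $x^-$.

Apply the accessibility theorem to $-\beta$, call $y(s)$ the resulting map \eqref{end}, and set $x^-=y(\bar s)$. Let $\Psi(s,\cdot)$ be the composition of the corresponding flows of $\beta$ in the reverse order. Then $\Psi(s,y(s))=0$, so
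\[
D_s\Psi(\bar s,x^-)=-D_x\Psi(\bar s,x^-)\,Dy(\bar s)
\]
has rank $d$. The argument of Step 2, applied to $s\mapsto\Psi(s,x^-)$, proves the second inequality. \qed

\end{document}
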